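\documentclass[11pt, letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\V}{\mathbb V}
\newcommand{\Oq}{\mathcal O_q}
\newcommand{\cW}{\mathcal W}
\newcommand{\cF}{\mathcal F}
\newcommand{\bd}{\mathbf d}
\newcommand{\qbin}[2]{\left[\begin{smallmatrix} #1 \\ #2 \end{smallmatrix}\right]}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Projective modules and reciprocity in prime characteristics]{Projective modules and reciprocity for BGG categories in prime characteristics}
\author{Claude}
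\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the BGG category $\Oq$ of a quantum group at a root of unity $q$ of arbitrary order in a field of characteristic $p>0$. We prove that its projective modules, its injective modules and its tilting modules (with possibly infinite filtrations) are the same. There is one indecomposable such module for each weight, and most of them have no simple quotient. We extend Andersen's reciprocity law from dominant weights to all weights, and we lift it to an equivalence which recovers $\Oq$ from its projective modules. Finally, in Andersen's comparison with finite dimensional tilting modules we replace the hypothesis $p\geq 2h-2$ by a bound on the weight, which is sharp for every root system, every $p$ and every $q$. The case $q=1$ gives these results for the hyperalgebra.
\end{abstract}

\maketitle

\section{Introduction}

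In the category $\mathcal O$ of a simple complex Lie algebra $\mathfrak g$ the projective, the injective and the tilting modules form three different families. The characters of each family are tied to the irreducible characters by a reciprocity law, see \cite{BGG} and \cite{Soe}. For quantum groups at complex roots of unity the picture is similar, \cite{AM}. This paper is about the category $\Oq$ which arises when $q$ is a root of unity in a field of characteristic $p>0$.

The foundations were laid by Andersen \cite{An}, for $q$ of odd order (prime to $3$ in type $G_2$). As he notes, some of his results go back to Dixon's thesis \cite{Di}. For each $\lambda$ with $\lambda+\rho$ dominant he constructs a tilting module $T(\lambda)$ with a finite Verma filtration. He shows that it is the projective cover of $L(w_0\cdot\lambda)$ and proves the reciprocity law
\begin{equation}\label{old}
(T(\lambda):\Delta(\mu))=[\Delta(\mu):L(w_0\cdot\lambda)],
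\end{equation}
see \cite{An}, Section 8. He also shows that no other simple module is a quotient of a projective module. Thus (\ref{old}) involves only the simple modules with antidominant highest weights. The case $q=1$ is studied further in \cite{An22} and \cite{Fi1}.

We shall see that $\Oq$ nevertheless contains many more projective modules. Let us allow tilting modules to have infinite filtrations, and let $q$ have any order. We prove (Theorem \ref{class}) that for a module in $\Oq$
$$\text{projective}\iff\text{injective}\iff\text{tilting}.$$
Each such module is a direct sum of indecomposables $T(\lambda)$, where $\lambda$ now runs through all weights, and $T(\lambda)$ is the injective envelope of the Verma module $\Delta(\lambda)$. Andersen's modules are exactly those $T(\lambda)$ which have a simple quotient (Theorem \ref{finite}).

The remaining ones complete the reciprocity law. For all weights $\lambda$ and $\mu$ we obtain (Theorem \ref{rec})
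\begin{equation}\label{new}
(T(\lambda):\Delta(\mu))=[\Delta(-\mu-2\rho):L(-\lambda-2\rho)].
\end{equation}
This contains (\ref{old}) and accounts for every composition factor of every Verma module. More generally, for any $M\in\Oq$ the number $[M:L(-\lambda-2\rho)]$ is the multiplicity of $T(-2\rho)$ as a summand of $T(\lambda)\otimes M$. The corresponding multiplicity spaces define an equivalence between $\Oq$ and a category of modules over its own tilting modules (Theorem \ref{equiv}). So $\Oq$ is Ringel self-dual, and it is determined by its projective modules although it does not have enough of them.

We then turn to finite dimensional tilting modules $T^f(\nu)$. For simplicity take $q=1$ here, and let $\lambda$ be dominant. Theorem 7.7 of \cite{An} says that
\begin{equation}\label{comp}
T(\lambda-\rho)\simeq T^f((p^r-1)\rho+\lambda)\otimes\Delta(-\rho)^{(r)}
\end{equation}
if $\lambda$ is $p^r$-restricted and $p\geq 2h-2$, with $h$ the Coxeter number. We prove (\ref{comp}) for every $p$ whenever $\langle\lambda,\alpha_0^\vee\rangle<2p^r$, where $\alpha_0$ is the highest short root. We also prove that (\ref{comp}) always fails for $\lambda=p^r\alpha_0$, so the bound is sharp. Theorem \ref{sharp} contains both statements for arbitrary $q$. As a consequence Donkin's tilting module conjecture holds for the restricted weights in this range. This improves by a factor $2$ the bound obtained by Sobaje, with an argument of Pillen, in \cite{Sob}. The same inequality on $\lambda$ occurs in \cite{BNPS2}, where it is shown to give a good filtration of $St_r\otimes L(\lambda)$.

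Some further earlier work should be mentioned. For $q=1$ indecomposable tilting modules with arbitrary highest weights were constructed by Zhu (\cite{Zh}, Theorem 3.2) in a study of derived Ringel duality. We claim no novelty for their existence. Formula (\ref{new}) has the shape of Soergel's formula \cite{Soe} in characteristic $0$, which rests on Arkhipov's semiregular bimodule \cite{Ark}; our proof uses tensor products instead. Ringel duality for infinite posets is developed in \cite{BS}. That projectives and injectives should coincide is suggested by the theory of unions of finite dimensional Hopf algebras, \cite{Ma}, Chapter 13. The idea of producing projective modules by tensoring with $\Delta(-\rho)$ is taken from \cite{An}.

\section{BGG-categories at arbitrary roots of $1$}

Throughout, $K$ is a field of characteristic $p>0$ and $q\in K$ is a root of unity. In this section we fix notation and collect some elementary facts on filtrations.

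\subsection{The quantum group}
Let $R\supset R^+$ be the roots and positive roots of $\mathfrak g$. We write $\alpha_i$ for the simple roots, $W$ for the Weyl group, $w_0$ for its longest element, and $X\supset X^+$ for the weights and the dominant weights. Let $\rho$ be half the sum of the positive roots. We set $\lambda_i=\langle\lambda,\alpha_i^\vee\rangle$ and $w\cdot\lambda=w(\lambda+\rho)-\rho$. The height of a weight is the sum of its coefficients with respect to the $\alpha_i$. The $d_i$ are the minimal positive integers symmetrizing the Cartan matrix, and $d_\beta=d_i$ for $\beta\in W\alpha_i$.

Let $A=\Z[v,v^{-1}]$, let $U_A$ be Lusztig's divided power form, and put $U=U_A\otimes_AK=U^-U^0U^+$, where $v\mapsto q$. We denote the augmentation ideal of $U^\pm$ by $I^\pm$. The comultiplication is given by $E_i\mapsto E_i\otimes1+K_i\otimes E_i$ and $F_i\mapsto F_i\otimes K_i^{-1}+1\otimes F_i$. For weight vectors $x,y$ we therefore have
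\begin{equation}\label{cop}
E_i^{(k)}(x\otimes y)=\sum_{a+b=k}q^{*}\,E_i^{(a)}x\otimes E_i^{(b)}y,
\end{equation}
and likewise for $F_i^{(k)}$. Here and below $q^*$ stands for a power of $q$ which depends only on the weights involved. For $i\neq j$ the elements $E_j^{(b)}$ and $F_i^{(a)}$ commute, and for $x$ of weight $\lambda$ we have (\cite{Lu93}, 23.1.3)
\begin{equation}\label{comm}
E_i^{(b)}F_i^{(a)}x=\sum_{t\geq0}\qbin{b-a+\lambda_i}{t}_{d_i}F_i^{(a-t)}E_i^{(b-t)}x .
\end{equation}

\subsection{The category $\Oq$}
Let $\cW$ be the Grothendieck category of all $U$-modules $M=\bigoplus_{\lambda\in X}M_\lambda$ which are weight modules of type $\mathbf 1$. A subset of $X$ is \emph{bounded} if it lies in a finite union of sets $\{\mu\mid\mu\leq\nu\}$. As in \cite{An}, the category $\Oq$ consists of the $M\in\cW$ with finite dimensional weight spaces and a bounded set of weights. It is closed under tensor products.

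The involutive antiautomorphism $E_i\mapsto F_iK_i$, $F_i\mapsto K_i^{-1}E_i$, $K_i\mapsto K_i$ of $U_A$ respects the comultiplication. It makes $DM=\bigoplus_\lambda M_\lambda^*$ a module, and $D$ is a duality on $\Oq$ with $D(M\otimes N)\simeq DM\otimes DN$. We write $\Delta(\lambda)$ for the Verma module, $v_\lambda$ for its generator and $L(\lambda)$ for its simple quotient, and we put $\nabla(\lambda)=D\Delta(\lambda)$.

Characters lie in the ring $\mathcal R$ of formal sums $f=\sum a_\lambda e^\lambda$ with integer coefficients and bounded support. We set $[f]_0=a_0$ and $\bd=e^\rho\prod_{\beta\in R^+}(1-e^{-\beta})$, so that $\bd\ch\Delta(\lambda)=e^{\lambda+\rho}$. The numbers $[M:L(\lambda)]$ are defined by $\ch M=\sum_\lambda[M:L(\lambda)]\ch L(\lambda)$. Local composition series show that $[M:L(\lambda)]\neq0$ if and only if $L(\lambda)$ is a subquotient of $M$, cf.\ \cite{An22}, Section 3.

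For $M\in\cW$ put
$$H^0(M)=\{x\in M\mid I^+x=0\},\qquad H_0(M)=M/I^-M.$$
Then $\Hom(\Delta(\lambda),M)=H^0(M)_\lambda$ and $\Hom(M,\nabla(\lambda))=H_0(M)_\lambda^*$. For $M\in\Oq$ the last space equals $H^0(DM)_\lambda$. We define
$$m_\lambda(M)=\text{the image of the canonical map }H^0(M)_\lambda\to H_0(M)_\lambda .$$

Suppose all weights of $M$ are $\leq\nu$ and $M_\nu=Kx$. Let $x^*$ be the functional on $M$ which reads off the coefficient of $x$. By (\ref{cop}) the maps $z\mapsto z\otimes x$ and $1\otimes x^*$ induce maps $a$ and $b$, natural in $Z\in\Oq$:
\begin{equation}\label{ab}
H^0(Z)_\lambda\xrightarrow{\ a\ }H^0(Z\otimes M)_{\lambda+\nu}\longrightarrow H_0(Z\otimes M)_{\lambda+\nu}\xrightarrow{\ b\ }H_0(Z)_\lambda .
\end{equation}
Here $a$ is injective, $b$ is surjective, and the composite is the canonical map.

\subsection{Filtrations}
\begin{defn}
A \emph{$\Delta$-filtration} of $M\in\Oq$ is a finite or infinite chain $0=M_0\subset M_1\subset\cdots$ with union $M$ whose successive quotients are Verma modules. We call $M$ \emph{tilting} if both $M$ and $DM$ have $\Delta$-filtrations.
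\end{defn}

The $\infty$-tilting modules of \cite{An} are those for which the filtrations are finite.

Weight vectors which lift a basis of $H_0(M)$ generate $M$ over $U^-$. By the graded Nakayama lemma they form a $U^-$-basis whenever $M$ is a summand of a graded free $U^-$-module. Listing such a basis by decreasing height produces a $\Delta$-filtration. So $M$ has a $\Delta$-filtration if and only if it is graded free over $U^-$, and this property passes to summands. In that case
$$(M:\Delta(\lambda))=\dim H_0(M)_\lambda=[e^{-\lambda-\rho}\,\bd\ch M]_0,$$
and every non-zero vector of maximal weight generates a Verma module. If $M$ is tilting, then also $\dim H^0(M)_\lambda=(M:\Delta(\lambda))$.

\begin{lem}\label{tensor} Let $M\in\Oq$ and $\mu\in X$.
\begin{enumerate}
\item The modules $M\otimes\Delta(\mu)$ and $\Delta(\mu)\otimes M$ are freely generated over $U^-$ by the subspaces $M\otimes v_\mu$ and $v_\mu\otimes M$, respectively.
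\item The projection of $\nabla(\mu)$ onto its highest weight space induces an isomorphism $H^0(M\otimes\nabla(\mu))\simeq M$.
\item If $Q$ is tilting, then so are $Q\otimes M$ and $M\otimes Q$.
\end{enumerate}
\end{lem}

\begin{proof}
For homogeneous $y\in U^-$ and $x\in M$ we have $y(x\otimes v_\mu)=x\otimes yv_\mu$ modulo terms whose second factor has higher weight. So $U^-\otimes M\to M\otimes\Delta(\mu)$ is bijective by triangularity. The other order is similar. Statement (2) is dual to (1), and (3) follows by applying (1) to the filtrations of $Q$ and $DQ$.
\end{proof}

The proof of (1) works equally well over $A$, for modules whose weight spaces are free of finite rank.

\section{Steinberg modules and the special Verma module}

\subsection{The tensor product theorem}
Let $\ell_\beta$ be the order of $q^{2d_\beta}$. For $r\geq0$ we set $n_\beta=\ell_\beta p^r$ and $n_i=n_{\alpha_i}$, suppressing $r$ from the notation. We put
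$$\Lambda_r=\{\lambda\in X\mid n_i\text{ divides }\lambda_i\text{ for all }i\},\qquad X_r=\{\lambda\in X\mid 0\leq\lambda_i<n_i\text{ for all }i\},$$
and we let $\sigma_r$ be the weight with coordinates $n_i$. The identity $d_j\langle\alpha_i,\alpha_j^\vee\rangle=d_i\langle\alpha_j,\alpha_i^\vee\rangle$ gives $n_i\alpha_i\in\Lambda_r$. Hence $\Lambda_r$ is $W$-stable, and $R_r=\{n_\beta\beta\mid\beta\in R\}$ is a root system with simple roots $n_i\alpha_i$ and weight lattice $\Lambda_r$. If the order $\ell$ of $q$ is as in \cite{An}, then all $n_\beta$ equal $\ell p^r$ and $\sigma_r=\ell p^r\rho$.

For $m\in n_i\Z$ the $q$-binomial theorem gives $\sum_tq^{d_it(m-1)}\qbin mt_{d_i}z^t=(1-(-z)^{n_i})^{m/n_i}$ in $K[[z]]$. Therefore
\begin{equation}\label{binom}
\qbin mt_{d_i}=0\text{ in }K\quad\text{if }n_i\mid m\text{ and }n_i\nmid t .
\end{equation}

The next result is a form of Steinberg's tensor product theorem. Versions of it are in \cite{An}, Section 3, and in \cite{Fi2} and \cite{Ne}. We include a proof which covers our generality.

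\begin{prop}\label{STP} Let $\lambda\in X_r$ and $\nu\in\Lambda_r$.
\begin{enumerate}
\item All weights of $L(\nu)$ lie in $\nu+\Z R_r$.
\item $L(\lambda+\nu)\simeq L(\lambda)\otimes L(\nu)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Suppose not, and let $\mu$ be maximal among the weights outside $\nu+\Z R_r$. The space $L(\nu)_\mu$ is spanned by vectors $F_i^{(a)}x$, where $x$ has weight in $\nu+\Z R_r$ and $n_i\nmid a$. Suppose $E_j^{(b)}F_i^{(a)}x\neq0$ with $b>0$. Maximality of $\mu$ forces $j=i$ and $n_i\mid b-a$. It also shows that $E_i^{(b-t)}x=0$ unless $n_i\mid b-t$, and for such $t$ the coefficient in (\ref{comm}) vanishes by (\ref{binom}). This contradiction shows $L(\nu)_\mu\subset H^0(L(\nu))=L(\nu)_\nu$, which is absurd.

(2) Let $0\neq z\in H^0(L(\lambda)\otimes L(\nu))$ be a weight vector. Write $z=\sum z_\kappa$ with $z_\kappa\in L(\lambda)_\kappa\otimes L(\nu)$. If $\kappa$ is maximal with $z_\kappa\neq0$, then (\ref{cop}) gives $(I^+\otimes1)z_\kappa=0$. So $\kappa=\lambda$ and $z_\lambda=v_\lambda\otimes y\neq0$. For $a>0$ we have $z_{\lambda-a\alpha_i}=0$, because the first factor requires $a\leq\lambda_i<n_i$ while the second requires $n_i\mid a$. The component of $E_i^{(k)}z$ in $v_\lambda\otimes L(\nu)$ is therefore $q^*v_\lambda\otimes E_i^{(k)}y$. Hence $y\in H^0(L(\nu))$, and $z$ has weight $\lambda+\nu$.

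Thus every non-zero submodule contains the highest weight line. As the module is self-dual, this line also survives in every non-zero quotient. So the module is simple.
\end{proof}

\subsection{The special Verma module}
We set
$$S=\Delta(-\rho),\qquad St_r=L(\sigma_r-\rho),\qquad S_r=L(-\sigma_r),$$
and we let $s_r$ be a highest weight vector of $S_r$. By Proposition \ref{STP}(1) we have $F_i^{(k)}S_r=0$ for $0<k<n_i$. In the setting of \cite{An} the simplicity of $S$ is proved in Section 6 there, and $S_r$ is a Frobenius twist of the special Verma module for the hyperalgebra. A subscript $A$ will indicate the corresponding module over $U_A$.

\begin{prop}\label{special}
\begin{enumerate}
\item $S_A\simeq DS_A$. In particular $S$ is simple and tilting.
\item $S\simeq St_r\otimes S_r$, and $\bd\ch St_r=\sum_{w\in W}\det(w)e^{w\sigma_r}$.
\item For each $r$ there is a homogeneous $0\neq y\in U^-$ with $yF_i^{(k)}=0$ for all $i$ and $0<k<n_i$.
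\end{enumerate}
\end{prop}

\begin{proof}
(1) Over $\Q(v)$ pair elements $x$ of the positive part of weight $\eta$ with elements $y$ of the negative part of weight $-\eta$ by $xyv_\lambda=(x,y)v_\lambda$. By \cite{DK}, Proposition 1.9, the determinant of this pairing in the PBW-bases is, up to a unit of $A$,
$$\prod_{\beta\in R^+}\prod_{m\geq1}\bigl([m]_{d_\beta}\,[\langle\lambda+\rho,\beta^\vee\rangle-m]_{d_\beta}\bigr)^{P(\eta-m\beta)},$$
where $P$ is Kostant's partition function. The divided power PBW-monomials are $A$-bases of $U_A^\pm$ (\cite{Lu90}, Theorem 6.7). Passing to these bases divides the determinant by $\prod_{\beta,m}[m]_{d_\beta}^{2P(\eta-m\beta)}$. For $\lambda=-\rho$ the result is a unit, so the canonical map $S_A\to DS_A$ is bijective.

(2) The isomorphism follows from (1) and Proposition \ref{STP}. It shows that $\bd\ch St_r=(\ch S_r)^{-1}$ is supported on $\Lambda_r$. This is a finite $W$-antiinvariant sum with highest term $e^{\sigma_r}$. The formula follows, because $\sigma_r$ is the only regular dominant weight in $\Lambda_r$ which is $\leq\sigma_r$.

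(3) Let $x$ be a lowest weight vector of $St_r$. Then $x\otimes s_r\in S$ is killed by the $F_i^{(k)}$ with $0<k<n_i$. Identify $S$ with $U^-$ and apply the antiautomorphism of $U^-$ which fixes all $F_i^{(k)}$.
\end{proof}

\subsection{An exactness theorem}
The projectivity of $S$ in $\Oq$ passes to $M\otimes S$ when $M$ is finite dimensional. To reach all $M$ we need an exactness statement without any boundedness assumption.

\begin{thm}\label{exact}
\begin{enumerate}
\item The functor $Z\mapsto H_0(Z)_{-\rho}$ is exact on $\cW$.
\item For every $M\in\Oq$ the module $M\otimes S$ is injective in $\cW$ and projective in $\Oq$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) The functor is right exact. Let $Z'\subset Z$ and $z\in Z'_{-\rho}\cap I^-Z$. We must show $z\in I^-Z'$. For large $r$ we have $z\in\sum_i\sum_{0<k<n_i}F_i^{(k)}Z$, so $yz=0$ with $y$ as in Proposition \ref{special}(3). As $S$ is simple, there is a homogeneous $x\in U^+$ with $xyv_{-\rho}=v_{-\rho}$. Write $xy=u_0+u$ with $u_0\in U^0$ and $u\in I^-U^0I^+$. Then $u_0$ acts as $1$ on vectors of weight $-\rho$. Hence $0=xyz=z+uz$, and $z\in I^-Z'$.

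(2) Let $M^*\in\cW$ be the graded dual of $M$, with the action defined by the antipode. For $N\in\cW$ and a weight preserving linear map $f:N\to M\otimes S$ define $g:M^*\otimes N\to S$ by $g(\phi\otimes n)=(\phi\otimes1)f(n)$. Each weight space of $M\otimes S$ is a finite sum of finite dimensional spaces $M_\mu\otimes S_\nu$. So $f\mapsto g$ is a bijection on weight preserving maps. By the antipode axioms $f$ is $U$-linear if and only if $g$ is. Since $S\simeq\nabla(-\rho)$ we get
$$\Hom(N,M\otimes S)\simeq\Hom(M^*\otimes N,S)\simeq H_0(M^*\otimes N)_{-\rho}^*,$$
which is exact in $N$ by (1). Projectivity follows from $M\otimes S\simeq D(DM\otimes S)$.
\end{proof}

\section{Projective, injective and tilting modules}

\subsection{The indecomposable modules}
For $\lambda\in X$ we let $T(\lambda)$ be the injective envelope of $\Delta(\lambda)$ in $\cW$.

\begin{prop}\label{T}
The module $T(\lambda)$ is an indecomposable self-dual summand of $\Delta(\lambda+\rho)\otimes S$. In particular it lies in $\Oq$, it is tilting and projective, and it has highest weight $\lambda$ with multiplicity $1$. An endomorphism of $T(\lambda)$ is invertible if and only if it is non-zero on $T(\lambda)_\lambda$. Any two non-zero submodules of $T(\lambda)$ have non-zero intersection.
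\end{prop}

\begin{proof}
The module $\Delta(\lambda+\rho)\otimes S$ is injective in $\cW$, and its highest weight line generates a copy of $\Delta(\lambda)$. So $T(\lambda)$ is a summand. An endomorphism which is non-zero on $T(\lambda)_\lambda$ is injective on the essential submodule $\Delta(\lambda)$. It is therefore injective, and hence bijective on each weight space. So $T(\lambda)$ has a local endomorphism ring.

An indecomposable injective module is the injective envelope of each of its non-zero submodules. This gives the last assertion. It also gives $DT(\lambda)\simeq T(\lambda)$, because $DT(\lambda)$ is an indecomposable summand of $\nabla(\lambda+\rho)\otimes S$ which contains $\Delta(\lambda)$.
\end{proof}

Note that $T(-\rho)=S$, and that $\nabla(\lambda)$ is a quotient of $T(\lambda)$.

\subsection{The classification}
\begin{thm}\label{class}
The following conditions on $Q\in\Oq$ are equivalent.
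\begin{enumerate}
\item $Q$ is projective in $\Oq$.
\item $Q$ is injective in $\Oq$.
\item $Q$ is tilting.
\item $Q$ is a summand of $M\otimes S$ for some $M\in\Oq$.
\end{enumerate}
When they hold, $Q\simeq\bigoplus_{\lambda\in X}T(\lambda)^{\oplus(Q:T(\lambda))}$ with $(Q:T(\lambda))=\dim m_\lambda(Q)$.
\end{thm}

\begin{proof}
By Theorem \ref{exact} and Lemma \ref{tensor}, condition (4) implies the other three.

Let $Q\neq0$ be tilting and let $\lambda$ be a weight of maximal height. An inclusion $\Delta(\lambda)\subset Q$ yields a map $f:Q\to T(\lambda)$ which is the identity on $\Delta(\lambda)$. The functional $f|_{Q_\lambda}$ is a vector of maximal weight in $DQ$, so it generates a copy of $\Delta(\lambda)$. In the same way this yields a map $DQ\to T(\lambda)$. Its dual $g:T(\lambda)\to Q$ satisfies $fg\neq0$ on $T(\lambda)_\lambda$. Thus $T(\lambda)$ splits off, with a tilting complement.

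We repeat this with the complement. The sum of the weight spaces of $Q$ above any given height is finite dimensional, so each weight space is exhausted after finitely many steps. Hence $Q=\bigoplus_sT(\lambda^s)$. This is a summand of $M\otimes S$ with $M=\bigoplus_s\Delta(\lambda^s+\rho)\in\Oq$. So (3) implies (4).

Suppose $m_\mu(T(\lambda))\neq0$. Then there are maps $\Delta(\mu)\to T(\lambda)\to\nabla(\mu)$ with non-zero composite. By injectivity and projectivity of $T(\lambda)$ they come from maps $T(\mu)\to T(\lambda)\to T(\mu)$. The composite of these is invertible, so $\mu=\lambda$. As $\dim m_\lambda(T(\lambda))=1$, the multiplicity formula follows.

Finally, let $Q$ be projective or injective. Evaluation gives a surjection $Q\otimes St_r^*\otimes St_r\to Q$, and dually there is an injection $Q\to Q\otimes D(St_r^*)\otimes St_r$. One of them splits, so $Q$ is a summand of some $M\otimes St_r$. Then $Q\otimes S_r$ is a summand of $M\otimes S$. In particular $Q\otimes S_r$ is free over $U^-$, for every $r$.

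Choose weight vectors $x_j\in Q$ lifting a basis of $H_0(Q)$. The map $b$ in (\ref{ab}) shows that the $x_j\otimes s_r$ are linearly independent in $H_0(Q\otimes S_r)$. So they are part of a $U^-$-basis. Let $\sum y_jx_j=0$ be a homogeneous relation over $U^-$. For large $r$ we have $y_j(x_j\otimes s_r)=q^*y_jx_j\otimes s_r$ for all the finitely many $j$ involved. This forces $y_j=0$. So $Q$ has a $\Delta$-filtration. The same applies to $DQ$, which is injective or projective. Hence $Q$ is tilting.
\end{proof}

\begin{cor}\label{embed}
A tilting module is determined by its character. Every $N\in\Oq$ with a $\Delta$-filtration embeds in $\bigoplus_\mu T(\mu)^{\oplus(N:\Delta(\mu))}$.
\end{cor}

\begin{proof}
The first statement follows from the decomposition in Theorem \ref{class}. For the second, extend each map $N_s\to N_s/N_{s-1}\simeq\Delta(\mu^s)\subset T(\mu^s)$ to $N$. Each weight occurs in only finitely many $T(\mu^s)$, so together these maps give an embedding into the direct sum.
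\end{proof}

\section{Reciprocity laws}

From now on we write $\lambda^\dagger=-\lambda-2\rho$.

\subsection{The multiplicity of $T(-2\rho)$}
\begin{lem}\label{key}
If $Q$ is tilting, then $(Q:T(-2\rho))=[\bd^2\ch Q]_0$.
\end{lem}

\begin{proof}
First take $Q=S\otimes\Delta(\mu)$. Then $\bd^2\ch Q=e^{\mu+\rho}$. The case $\mu=-\rho$ is clear, so we must show $m_{-2\rho}(Q)=0$ when $\mu\neq-\rho$.

Put $Q_A=S_A\otimes\Delta_A(\mu)$. The module $DQ_A\simeq S_A\otimes D\Delta_A(\mu)$ is free over $U_A^-$. So $H_0(DQ_A)$ is $A$-free, and it specializes to $H_0(DQ)$. Dualizing, we get $H^0(Q)=H^0(Q_A)\otimes_AK$. By Lemma \ref{tensor}(1) we have
$$Q_A=(S_A\otimes v_\mu)\oplus I_A^-Q_A .$$
Let $z=x\otimes v_\mu+z'$ be the corresponding decomposition of a vector in $H^0(Q_A)_{-2\rho}$. It suffices to prove $x=0$, and we may do so over $\Q(v)$.

There $z'=\sum_jF_jz_j$ with $z_j$ of weight $\alpha_j-2\rho$. Since $\langle\alpha_j-2\rho,\alpha_j^\vee\rangle=0$, we have $E_iF_jz_j=F_jE_iz_j$ for all $i$ and $j$. So $E_iz'$ lies in the second summand, while $E_i(x\otimes v_\mu)=E_ix\otimes v_\mu$ lies in the first. Hence $E_ix=0$ for all $i$. But $S_A\otimes\Q(v)$ is simple, and $x$ has weight $\mu^\dagger\neq-\rho$. Thus $x=0$.

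Now every $f\in\mathcal R$ has a unique, possibly infinite, expansion in the $\ch T(\lambda)$ with $\lambda$ in a bounded set. Let $c(f)$ be the coefficient of $\ch T(-2\rho)$. Both $c(f)$ and $[\bd^2f]_0$ are additive in $f$, and both vanish if $f$ has no term $e^\nu$ with $\nu\geq-2\rho$. We have shown that they agree on the characters of the $S\otimes\Delta(\mu)$, whose highest terms run through all $e^\nu$. So they agree on $\mathcal R$.
\end{proof}

\subsection{Reciprocity for all weights}
For $M\in\Oq$ and a tilting module $Q$ we define
$$\V M(Q)=m_{-2\rho}(Q\otimes M).$$
This is functorial in $M$ and $Q$. Lemma \ref{key} gives
\begin{equation}\label{dimV}
\dim\V M(Q)=[\bd^2\ch Q\ch M]_0 .
\end{equation}

\begin{prop}\label{V}
The space $\V M(Q)$ is exact in $M$. For $\lambda\in X$ there are isomorphisms, natural in $Q$,
$$\V\Delta(\lambda^\dagger)(Q)\simeq H^0(Q)_\lambda,\qquad \V\nabla(\lambda^\dagger)(Q)\simeq H_0(Q)_\lambda,\qquad \V L(\lambda^\dagger)(Q)\simeq m_\lambda(Q).$$
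\end{prop}

\begin{proof}
Tensoring a short exact sequence with $Q$ gives a sequence of tilting modules. It splits by Theorem \ref{class}, and this proves exactness.

By (\ref{dimV}) the four spaces in the first two isomorphisms all have dimension $(Q:\Delta(\lambda))$. The map $H^0(Q)_\lambda\to\V\Delta(\lambda^\dagger)(Q)$ induced by $a$ in (\ref{ab}) is injective by Lemma \ref{tensor}(1). The map $\V\nabla(\lambda^\dagger)(Q)\to H_0(Q)_\lambda$ induced by $b$ is surjective by Lemma \ref{tensor}(2). So both are bijective. Under these identifications $\Delta(\lambda^\dagger)\to\nabla(\lambda^\dagger)$ induces the canonical map $H^0(Q)_\lambda\to H_0(Q)_\lambda$. By exactness its image is $\V L(\lambda^\dagger)(Q)$.
\end{proof}

\begin{thm}\label{rec}
Let $\lambda,\mu\in X$ and $M\in\Oq$. Then
\begin{enumerate}
\item $(T(\lambda)\otimes M:T(-2\rho))=[M:L(\lambda^\dagger)]$,
\item $(T(\lambda):\Delta(\mu))=[\Delta(\mu^\dagger):L(\lambda^\dagger)]$,
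\item $(T(\lambda)\otimes M:T(\mu))=[M\otimes L(\mu^\dagger):L(\lambda^\dagger)]$.
\end{enumerate}
\end{thm}

\begin{proof}
Proposition \ref{V} and (\ref{dimV}) give the orthogonality relation
\begin{equation}\label{orth}
[\bd^2\ch T(\lambda)\ch L(\mu^\dagger)]_0=\dim m_\mu(T(\lambda))=\delta_{\lambda\mu}.
\end{equation}
Expand $\ch M$ in irreducible characters and insert this in (\ref{dimV}) with $Q=T(\lambda)$. Only the finitely many terms with highest weight $\geq\lambda^\dagger$ can contribute, and we obtain (1). For (2) take $M=\Delta(\mu^\dagger)$ and use Proposition \ref{V}. By the same proposition the left hand side of (3) equals $(T(\lambda)\otimes M\otimes L(\mu^\dagger):T(-2\rho))$, so (3) follows from (1).
\end{proof}

\subsection{Dominant highest weights}
We now locate the modules of \cite{An} among the $T(\lambda)$, and we deduce (\ref{old}) for all $q$. Put
$$t(\lambda)=\bd\ch T(\lambda-\rho)=\sum_\mu(T(\lambda-\rho):\Delta(\mu-\rho))\,e^\mu .$$

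\begin{thm}\label{finite}
The following conditions on $\lambda\in X$ are equivalent.
\begin{enumerate}
\item $\lambda+\rho\in X^+$.
\item $T(\lambda)$ has a finite $\Delta$-filtration.
\item $T(\lambda)$ has a simple quotient.
\item $\Delta(\lambda)$ has a simple submodule.
\end{enumerate}
When they hold, $T(\lambda)$ is the projective cover and the injective envelope of $L(w_0\cdot\lambda)$, and (\ref{old}) holds for all $\mu$.
\end{thm}

\begin{proof}
If (1) holds, then $L(\lambda+\rho)$ is finite dimensional and $T(\lambda)$ is a summand of $L(\lambda+\rho)\otimes S$. This gives (2). A finitely generated module has a simple quotient, so (2) implies (3). Self-duality and Proposition \ref{T} show that (3) implies (4).

Suppose $\lambda_i\leq-2$ for some $i$. For large $r$ the number $k=n_i+\lambda_i+1$ satisfies $0<k<n_i$. For $0<b\leq k$ we get from (\ref{comm}) and (\ref{binom})
$$E_i^{(b)}F_i^{(k)}v_\lambda=\qbin{b-n_i-1}{b}_{d_i}F_i^{(k-b)}v_\lambda=(-1)^b\qbin{n_i}{b}_{d_i}F_i^{(k-b)}v_\lambda=0 .$$
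So for arbitrarily large $k$ the module $\Delta(\lambda)$ has a non-zero submodule with all weights $\leq\lambda-k\alpha_i$. By Proposition \ref{T} a simple submodule would lie in all of them, which is impossible. Thus (4) implies (1).

Assume (1). The other summands $T(\mu)$ of $L(\lambda+\rho)\otimes S$ have finite $\Delta$-filtrations, so they have $\mu<\lambda$ and $\mu+\rho\in X^+$. By induction $t(\lambda+\rho)$ is $W$-invariant. Hence
$$(T(\lambda):\Delta(\mu))=(T(\lambda):\Delta(w_0\cdot\mu))=[\Delta(-w_0\mu):L(\lambda^\dagger)]=[\Delta(\mu):L(w_0\cdot\lambda)].$$
The last equality comes from twisting by the diagram automorphism $-w_0$. By $W$-invariance the smallest $\mu$ which occurs is $w_0\cdot\lambda$. So $\Delta(w_0\cdot\lambda)$, and with it $L(w_0\cdot\lambda)$, is a quotient of $T(\lambda)$. By self-duality $L(w_0\cdot\lambda)$ is also a submodule. Thus $T(\lambda)$ is its injective envelope, and dually its projective cover.
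\end{proof}

\subsection{A product formula}
The following analogue of Donkin's tensor product formula \cite{Do} needs no condition on $p$. We write $f\mapsto f^{(r)}$ for the substitution $e^\mu\mapsto e^{p^r\mu}$.

\begin{prop}\label{prod}
For $\lambda\in X_r$ and $\nu\in\Lambda_r$ we have $t(\lambda+\nu)=t(\lambda)t(\nu)$. If $q=1$, then also $t(p^r\kappa)=t(\kappa)^{(r)}$ for all $\kappa\in X$.
\end{prop}

\begin{proof}
Set $l(\mu)=\bd\ch L(-\mu-\rho)$. By (\ref{orth}) we have $[t(\lambda)l(\mu)]_0=\delta_{\lambda\mu}$. If $\mu$ is maximal in the support of $f\in\mathcal R$, then $[f\,l(\mu)]_0\neq0$. So $f$ is determined by the numbers $[f\,l(\mu)]_0$, and if $f$ is supported on $\Lambda_r$ the $\mu\in\Lambda_r$ suffice.

For $\mu\in X_r$ and $\nu'\in\Lambda_r$ Propositions \ref{STP} and \ref{special} give
$$l(\mu+\nu')=\frac{\ch L(\sigma_r-\rho-\mu)}{\ch St_r}\cdot\frac{\ch L(-\sigma_r-\nu')}{\ch S_r}=l(\mu)\,l(\nu'),$$
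and $l(\nu')$ is supported on $\Lambda_r$. Let $\pi(f)$ be the part of $f$ supported on $\Lambda_r$. Pairing with all $l(\nu')$ shows that $\pi(t(\lambda)l(\mu))=\delta_{\lambda\mu}t(0)=\delta_{\lambda\mu}$. Therefore
$$[t(\lambda)\,\pi(t(\nu))\,l(\mu+\nu')]_0=\delta_{\lambda\mu}\,[\pi(t(\nu))\,l(\nu')]_0=\delta_{\lambda\mu}\delta_{\nu\nu'} .$$
So $t(\lambda+\nu)=t(\lambda)\pi(t(\nu))$. Taking $\lambda=0$ gives $\pi(t(\nu))=t(\nu)$, and the first formula follows.

If $q=1$, then $L(p^r\kappa)$ is the Frobenius twist $L(\kappa)^{(r)}$, so $l(p^r\kappa)=l(\kappa)^{(r)}$. This gives the second formula.
\end{proof}

\section{Ringel self-duality}

In this section we lift Theorem \ref{rec} to an equivalence of categories. Let $\mathcal T$ be the category of all tilting (equivalently, projective) modules in $\Oq$. Let $\Gamma$ be a finite union of sets $\{\mu\mid\mu\leq\nu\}$. We denote by $\cF_\Gamma$ the category of $K$-linear functors from $\mathcal T$ to vector spaces which vanish on all modules without weights in $\Gamma^\dagger$. We let $\cF$ consist of the functors which lie in some $\cF_\Gamma$ and have finite dimensional values.

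\begin{thm}\label{equiv}
The functor $M\mapsto\V M$ is an equivalence $\Oq\simeq\cF$.
\end{thm}

\begin{proof}
Fix $\Gamma$, and let $\cW_\Gamma\subset\cW$ consist of the modules with all weights in $\Gamma$. The formula for $\V$ defines a functor $\cW_\Gamma\to\cF_\Gamma$. It commutes with direct limits, since for fixed $Q$ only finitely many $E_i^{(k)}$ can be non-zero on $(Q\otimes M)_{-2\rho}$. The finitely generated modules in $\cW_\Gamma$ lie in $\Oq$, so $\V$ is exact on $\cW_\Gamma$.

\smallskip
\emph{Step 1: projective generators.} Let $\nu\in\Gamma$. Divide the $U^0U^+$-module $U^+\otimes K_\nu$ by its weight spaces outside $\Gamma$ and induce to $U$. This standard construction (cf.\ \cite{Fi1}, Section 3) gives $P_\nu\in\cW_\Gamma$ with $\Hom(P_\nu,M)=M_\nu$ for $M\in\cW_\Gamma$. It has a finite $\Delta$-filtration. Put $Q_\nu=S\otimes\Delta(-\nu-\rho)$. Then
\begin{equation}\label{PQ}
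(P_\nu:\Delta(\mu))=\dim U^+_{\mu-\nu}=(Q_\nu:\Delta(\mu^\dagger))\quad\text{for }\mu\in\Gamma .
\end{equation}
Let $\Phi_\nu(Q)$ be $\Hom(Q_\nu,Q)$ modulo the maps which factor through a tilting module without weights in $\Gamma^\dagger$. By Yoneda's lemma $\Hom(\Phi_\nu,F)=F(Q_\nu)$ for $F\in\cF_\Gamma$.

Every tilting module is the direct sum of finitely many $T(\nu^\dagger)$ with $\nu\in\Gamma$ and a module without weights in $\Gamma^\dagger$. Moreover $T(\nu^\dagger)$ is a summand of $Q_\nu$. So the $\Phi_\nu$ are projective generators of $\cF_\Gamma$. As $T(\nu^\dagger)$ has a local endomorphism ring, the functor $\Hom(T(\nu^\dagger),-)$ has a unique simple quotient, namely $m_{\nu^\dagger}\simeq\V L(\nu)$. Hence the $\V L(\nu)$ with $\nu\in\Gamma$ are all the simple objects of $\cF_\Gamma$.

\smallskip
\emph{Step 2: a map $\eta:\Phi_\nu\to\V P_\nu$.} For $N\in\Oq$ the projection of $S$ onto its highest weight space induces a natural map $\V N(S)\to H_0(N)_{-\rho}$. It is bijective for $N=S$. If $[N:S]=0$, then its target vanishes, and so does its source by Theorem \ref{rec}(1). Since $S$ is simple, projective and injective, every $N$ is a direct sum of modules of these two kinds. So the map is always bijective.

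Taking $N=\Delta(-\nu-\rho)\otimes M$ and using Lemma \ref{tensor}(1), we get $\V M(Q_\nu)\simeq M_\nu$ naturally in $M$. This extends to $\cW_\Gamma$ by direct limits. Hence there is a map $\eta:\Phi_\nu\to\V P_\nu$ such that the composite
\begin{equation}\label{yon}
\Hom(P_\nu,M)\xrightarrow{\ \V\ }\Hom(\V P_\nu,\V M)\xrightarrow{\ \eta^*\ }\Hom(\Phi_\nu,\V M)
\end{equation}
is bijective for all $M\in\cW_\Gamma$.

\smallskip
\emph{Step 3: $\eta$ is surjective.} Let $\mu,\kappa\in\Gamma$. Tilting modules are injective, so $\V\Delta(\mu)=H^0(-)_{\mu^\dagger}$ is generated by the highest weight vector of $T(\mu^\dagger)$. They are projective, so a non-zero element of $\V\nabla(\kappa)(Q)=H_0(Q)_{\kappa^\dagger}$ stays non-zero under some map $Q\to T(\kappa^\dagger)$. A non-zero morphism $\V\Delta(\mu)\to\V\nabla(\kappa)$ is therefore non-zero at both $T(\mu^\dagger)$ and $T(\kappa^\dagger)$. This forces $\kappa^\dagger\leq\mu^\dagger\leq\kappa^\dagger$, and then the morphism is unique up to a scalar. It follows that
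$$\dim\Hom(\V P_\nu,\V\nabla(\kappa))\leq(P_\nu:\Delta(\kappa))=\dim\nabla(\kappa)_\nu .$$
So for $M=\nabla(\kappa)$ the surjection $\eta^*$ in (\ref{yon}) is injective. Thus the cokernel of $\eta$ has no non-zero map to any $\V\nabla(\kappa)$, and hence it has no simple quotient. It is finitely generated, because $\V P_\nu$ has a finite filtration by functors $\V\Delta(\mu)$. So it is zero.

\smallskip
\emph{Step 4: $\eta$ is injective.} Let $Q'\subset Q_\nu$ be generated by the weight spaces belonging to $\Gamma^\dagger$. It has a finite $\Delta$-filtration, consisting of the factors $\Delta(\mu^\dagger)$ of $Q_\nu$ with $\mu\in\Gamma$. The quotient $Q_\nu/Q'$ has a $\Delta$-filtration and no weights in $\Gamma^\dagger$. Let $Q$ be tilting. By Corollary \ref{embed} and the injectivity of $Q$, a map $Q_\nu\to Q$ which kills $Q'$ is zero in $\Phi_\nu(Q)$. Using (\ref{PQ}) and Proposition \ref{V} we get
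$$\dim\Phi_\nu(Q)\leq\dim\Hom(Q',Q)\leq\sum_{\mu\in\Gamma}(P_\nu:\Delta(\mu))\dim H^0(Q)_{\mu^\dagger}=\dim\V P_\nu(Q).$$
Hence $\eta$ is an isomorphism.

\smallskip
Now (\ref{yon}) shows that $\V$ is bijective on each $\Hom(P_\nu,M)$. Presenting objects by direct sums of the $P_\nu$, respectively the $\Phi_\nu$, we see that $\V:\cW_\Gamma\to\cF_\Gamma$ is an equivalence. Since $M_\nu\simeq\V M(Q_\nu)$, the functor $\V M$ has finite dimensional values if and only if $M\in\Oq$. Letting $\Gamma$ vary finishes the proof.
\end{proof}

\section{Finite dimensional tilting modules}

\subsection{Known facts}
In this section a \emph{finite dimensional tilting module} is a finite dimensional module with a filtration by Weyl modules and one by dual Weyl modules. Let $\chi(\kappa)$ be the Weyl character. We use the following standard facts, see \cite{APW}, \cite{An92}, \cite{Do} and \cite{Pa}. They hold for all $q$ thanks to \cite{RH} and \cite{Lu93}, Chapter 27.
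\begin{enumerate}
\item[(a)] Weyl modules are the universal finite dimensional highest weight modules, and $\Ext^1$ from a Weyl module to a dual Weyl module vanishes.
\item[(b)] The indecomposable finite dimensional tilting modules are classified by their highest weights $\nu\in X^+$, which occur with multiplicity $1$. We denote them by $T^f(\nu)$.
\item[(c)] Tensor products and summands of finite dimensional tilting modules are finite dimensional tilting modules.
\end{enumerate}
If $Z$ is such a module and $\kappa\in X^+$, then by (a) both $\dim H^0(Z)_\kappa$ and $\dim H_0(Z)_\kappa$ equal the coefficient of $\chi(\kappa)$ in $\ch Z$. If $m_\kappa(Z)\neq0$, then (a) yields maps $T^f(\kappa)\to Z\to T^f(\kappa)$ whose composite is non-zero in weight $\kappa$, and hence invertible. So
\begin{equation}\label{mf}
m_\kappa(T^f(\nu))=0\quad\text{for }\kappa\neq\nu .
\end{equation}
By Proposition \ref{special}(2) the module $St_r$ is a simple Weyl module, so $St_r=T^f(\sigma_r-\rho)$.

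\subsection{The sharp comparison theorem}
\begin{thm}\label{sharp}
Let $r\geq0$ and $\lambda\in X^+$.
\begin{enumerate}
\item If $\langle\lambda,\beta^\vee\rangle<2n_\beta$ for all $\beta\in R^+$, then
$$T(\lambda-\rho)\simeq T^f(\sigma_r-\rho+\lambda)\otimes S_r .$$
\item Let $\theta$ be the dominant short root of $R_r$. Then $\langle\theta,\beta^\vee\rangle\leq2n_\beta$ for all $\beta\in R^+$, and the isomorphism in (1) fails for $\lambda=\theta$.
\end{enumerate}
\end{thm}

If the order $\ell$ of $q$ is as in \cite{An}, then the hypothesis in (1) reads $\langle\lambda,\alpha_0^\vee\rangle<2\ell p^r$, and $\theta=\ell p^r\alpha_0$. For any fixed $\lambda$ the hypothesis holds for all large $r$.

\begin{proof}
Write $\sigma=\sigma_r$, $V=T^f(\lambda)$, $Z=V\otimes St_r$ and $Y=T^f(\sigma-\rho+\lambda)$. Then $Y$ is a summand of $Z$, so $Y\otimes S_r$ is a summand of $Z\otimes S_r\simeq V\otimes S$. Thus $Y\otimes S_r$ is tilting with a finite $\Delta$-filtration. It contains $T(\lambda-\rho)$ once as a summand. By Theorem \ref{finite} all its indecomposable summands have the form $T(\mu-\rho)$ with $\mu\in X^+$.

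(1) Let $\mu\in X^+$ and $\kappa=\sigma-\rho+\mu$. By Proposition \ref{special}(2) the coefficient of $\chi(\kappa)$ in $\ch Z$ is
\begin{equation}\label{brauer}
\sum_{w\in W}\det(w)\dim V_{\mu+\sigma-w\sigma}.
\end{equation}
If $w\neq1$, then $\langle w\sigma,\alpha_i^\vee\rangle<0$ for some $i$. This number is divisible by $n_i$, so $\langle\mu+\sigma-w\sigma,\alpha_i^\vee\rangle\geq2n_i$. On the other hand the weights of $V$ lie in the convex hull of $W\lambda$, so by hypothesis their values on $\alpha_i^\vee$ are $<2n_i$. Hence (\ref{brauer}) equals $\dim V_\mu$. By Lemma \ref{tensor} this is also $(V\otimes S:\Delta(\mu-\rho))$.

So all four spaces in the sequence (\ref{ab})
$$H^0(Z)_\kappa\xrightarrow{\ a\ }H^0(Z\otimes S_r)_{\mu-\rho}\longrightarrow H_0(Z\otimes S_r)_{\mu-\rho}\xrightarrow{\ b\ }H_0(Z)_\kappa$$
have the same dimension, and $a$ and $b$ are bijective. By naturality they remain bijective when $Z$ is replaced by its summand $Y$. Therefore $m_{\mu-\rho}(Y\otimes S_r)\simeq m_\kappa(Y)$. By (\ref{mf}) this vanishes for $\mu\neq\lambda$, and Theorem \ref{class} gives the result.

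(2) The inequalities hold because $\theta$ is a short root of $R_r$. Take $\lambda=\theta$ and write
$$\ch Y/\ch St_r=\bd\ch(Y\otimes S_r)=\sum_\mu a_\mu e^\mu .$$
This is a finite $W$-invariant sum with highest term $e^\theta$. As in (\ref{brauer}), the coefficient of $\chi(\sigma-\rho)$ in $\ch Y$ is $\sum_w\det(w)a_{\sigma-w\sigma}$, and this number is non-negative.

Let $w\neq1$ and $\gamma=\sigma-w\sigma\in\Z R_r$. If $a_\gamma\neq0$, then $\gamma$ is no longer than $\theta$, so it is a short root of $R_r$. As $\sigma-\gamma$ and $\sigma$ have the same length, $\langle\sigma,\gamma^\vee\rangle=1$. Hence $\gamma$ is simple in $R_r$ and $w=s_\gamma$. Conversely, every short simple root $\gamma$ arises in this way and has $a_\gamma=1$. So $a_0$ is at least the number of short simple roots of $R_r$. In particular $(Y\otimes S_r:\Delta(-\rho))=a_0>0$. But Theorem \ref{rec} gives $(T(\theta-\rho):\Delta(-\rho))=[S:L(-\theta-\rho)]=0$.
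\end{proof}

\subsection{The case $q=1$ and Donkin's conjecture}
Let $q=1$, so that we are dealing with modules for the hyperalgebra of the simply connected group $G$. Then $S_r=S^{(r)}$. We use the $G_rT$-modules $\widehat Z_r$, $\widehat L_r$ and $\widehat Q_r$ of \cite{RAG}, II.9 and II.11. For $\lambda\in X_r$ the module $\widehat Q_r((p^r-1)\rho+w_0\lambda)$ is a $G_rT$-summand of $T^f((p^r-1)\rho+\lambda)$, see \cite{RAG}, II.E.9. Donkin's conjecture for $(r,\lambda)$ says that the two are equal.

\begin{cor}\label{donkin}
Let $q=1$, $r\geq1$ and $\lambda\in X_r$. Then (\ref{comp}) holds if and only if Donkin's conjecture holds for $(r,\lambda)$. In that case
$$T(\lambda+p^r\nu-\rho)\simeq T^f((p^r-1)\rho+\lambda)\otimes T(\nu-\rho)^{(r)}\quad\text{for all }\nu\in X .$$
All these statements are true, for every $p$, when $\langle\lambda,\alpha_0^\vee\rangle<2p^r$.
\end{cor}

\begin{proof}
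By \cite{An}, Section 4.1, the module $\Delta(\mu-\rho)$ has a finite filtration with factors $L(\kappa)\otimes\Delta(\nu)^{(r)}$, where $\kappa\in X_r$ and $\nu\in X$. Such a factor occurs $[\widehat Z_r(\mu-\rho):\widehat L_r(\kappa+p^r\nu)]$ times. We have $w_0\lambda-\rho=((p^r-1)\rho+w_0\lambda)-p^r\rho$, and $[\Delta(\nu):S]=\delta_{\nu,-\rho}$ by Theorem \ref{rec}. Hence
$$[\Delta(\mu-\rho):L(w_0\lambda-\rho)]=[\widehat Z_r(\mu-\rho):\widehat L_r(w_0\lambda-\rho)].$$
Now (\ref{old}) and the reciprocity law for $G_rT$ (\cite{RAG}, II.11.4) give
$$t(\lambda)\ch St_r=\ch\widehat Q_r((p^r-1)\rho+w_0\lambda).$$
Both sides of (\ref{comp}) are tilting. So (\ref{comp}) holds if and only if $t(\lambda)\ch St_r=\ch T^f((p^r-1)\rho+\lambda)$, and this proves the equivalence.

Assume (\ref{comp}). The module $T(\nu-\rho)$ is a summand of $S\otimes\Delta(\nu)$. So the right hand side of the claimed isomorphism is a summand of $T(\lambda-\rho)\otimes\Delta(\nu)^{(r)}$, and hence is tilting. It has the correct character by Proposition \ref{prod}. The last assertion follows from Theorem \ref{sharp}.
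\end{proof}

\begin{rem}
\begin{enumerate}
\item Donkin's conjecture fails in type $G_2$ for $p=2$, \cite{BNPS1}. So the condition on $p$ in \cite{An}, Theorem 7.7(2) cannot simply be deleted. The conjecture holds for $p\geq2h-4$, \cite{BNPS3}. For such $p$ the formula in Corollary \ref{donkin} applies to every weight.
\item Parshall and Scott \cite{PS} showed that Donkin's conjecture holds for $(r,\lambda)$ when $\lambda\in X_1$ and $r$ is large. In \cite{Sob} this is proved for $p^r>(p-1)(h-1)$. By Corollary \ref{donkin} it suffices that $2p^r>(p-1)(h-1)$.
\item Theorem \ref{sharp} is sharp as a bound on dominant weights. We do not determine the least $r$ which works for each individual weight.
\end{enumerate}
\end{rem}

\section{$\mathfrak g=\mathfrak{sl}_2$}

We close with the smallest example, taking $q=1$ and $X=\Z$. For $0<a<p$ we have $\ch T^f(p-1+a)=\chi(p-1+a)+\chi(p-1-a)$. So Theorem \ref{sharp} gives $t(a)=e^a+e^{-a}$.

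Let $n\in\Z$, and write $n+1=\sum_{j\geq0}a_jp^j$ in the $p$-adic integers, with $0\leq a_j<p$. Iterating Proposition \ref{prod} we find
$$\ch T(n)=\ch\Delta(n)\prod_{j:\,a_j\neq0}\bigl(1+e^{-2a_jp^j}\bigr).$$
The product is finite exactly when $n\geq-1$, as Theorem \ref{finite} requires.

For $n=-2$ all digits equal $p-1$. Thus $T(-2)$ is an indecomposable projective module without simple quotients. Its Verma factors are the $\Delta(-2-m)$ with $m=2(p-1)\sum_{j\in J}p^j$, one for each finite set $J\subset\Z_{\geq0}$. By Theorem \ref{rec} these $m$ are precisely the weights for which the trivial module is a composition factor of $\Delta(m)$. For $p=2$ we get $T(-2)\simeq\Delta(-1)\otimes\Delta(-1)$.

\begin{thebibliography}{BNPS3}

\bibitem[An]{An} H. H. Andersen, \emph{BGG categories in prime characteristics}, arXiv:2106.00057.

\bibitem[An22]{An22} H. H. Andersen, \emph{Character formulas in category $\mathcal O_p$}, arXiv:2209.02261.

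\bibitem[An92]{An92} H. H. Andersen, \emph{Tensor products of quantized tilting modules}, Comm. Math. Phys. 149 (1992).

\bibitem[AM]{AM} H. H. Andersen and V. Mazorchuk, \emph{Category $\mathcal O$ for quantum groups}, J. Eur. Math. Soc. 17 (2015).

\bibitem[APW]{APW} H. H. Andersen, P. Polo and K. Wen, \emph{Representations of quantum algebras}, Invent. Math. 104 (1991).

\bibitem[Ark]{Ark} S. Arkhipov, \emph{Semi-infinite cohomology of associative algebras and bar duality}, Internat. Math. Res. Notices (1997).

\bibitem[BNPS1]{BNPS1} C. P. Bendel, D. K. Nakano, C. Pillen and P. Sobaje, \emph{Counterexamples to the tilting and $(p,r)$-filtration conjectures}, J. Reine Angew. Math. 767 (2020).

\bibitem[BNPS2]{BNPS2} C. P. Bendel, D. K. Nakano, C. Pillen and P. Sobaje, \emph{On tensoring with the Steinberg representation}, arXiv:1804.00613.

\bibitem[BNPS3]{BNPS3} C. P. Bendel, D. K. Nakano, C. Pillen and P. Sobaje, \emph{On Donkin's tilting module conjecture III: new generic lower bounds}, arXiv:2209.04675.

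\bibitem[BGG]{BGG} I. N. Bernstein, I. M. Gelfand and S. I. Gelfand, \emph{A certain category of $\mathfrak g$-modules}, Funct. Anal. Appl. 10 (1976).

\bibitem[BS]{BS} J. Brundan and C. Stroppel, \emph{Semi-infinite highest weight categories}, arXiv:1808.08022.

\bibitem[DK]{DK} C. De Concini and V. G. Kac, \emph{Representations of quantum groups at roots of $1$}, Progr. Math. 92, Birkh\"auser, 1990.

\bibitem[Di]{Di} J. Dixon, Ph.D. thesis, University of London, 2008.

\bibitem[Do]{Do} S. Donkin, \emph{On tilting modules for algebraic groups}, Math. Z. 212 (1993).

\bibitem[Fi1]{Fi1} P. Fiebig, \emph{Periodicity for subquotients of the modular category $\mathcal O$}, arXiv:2111.02077.

\bibitem[Fi2]{Fi2} P. Fiebig, \emph{Representations and binomial coefficients}, arXiv:2310.08090.

\bibitem[Ja]{RAG} J. C. Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Amer. Math. Soc., 2003.

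\bibitem[Lu90]{Lu90} G. Lusztig, \emph{Quantum groups at roots of $1$}, Geom. Dedicata 35 (1990).

\bibitem[Lu93]{Lu93} G. Lusztig, \emph{Introduction to quantum groups}, Birkh\"auser, 1993.

\bibitem[Ma]{Ma} H. R. Margolis, \emph{Spectra and the Steenrod algebra}, North-Holland, 1983.

\bibitem[Ne]{Ne} C. Negron, \emph{Revisiting the Steinberg representation at arbitrary roots of $1$}, arXiv:2306.14453.

\bibitem[Pa]{Pa} J. Paradowski, \emph{Filtrations of modules over the quantum algebra}, Proc. Sympos. Pure Math. 56, Part 2 (1994).

\bibitem[PS]{PS} B. Parshall and L. Scott, \emph{Variations on a theme of Cline and Donkin}, Algebr. Represent. Theory 16 (2013).

\bibitem[RH]{RH} S. Ryom-Hansen, \emph{A $q$-analogue of Kempf's vanishing theorem}, Mosc. Math. J. 3 (2003).

\bibitem[Sob]{Sob} P. Sobaje, \emph{On character formulas for simple and tilting modules}, arXiv:1902.10308.

\bibitem[Soe]{Soe} W. Soergel, \emph{Character formulas for tilting modules over Kac--Moody algebras}, Represent. Theory 2 (1998).

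\bibitem[Zh]{Zh} C. Zhu, \emph{Derived Ringel duality through finite subquotients of modular category $\mathcal O$}, arXiv:2611.04850.

\end{thebibliography}

\end{document}
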